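# The gap between the paint number and the chromatic number of a random graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paint number $\chi_P(G)$ of a graph $G$ is the on-line analogue of its choice number. Guo and Wang recently showed that the paint number of $G(n,1/2)$ exceeds its chromatic number by $O(n/\log^2 n)$, which leaves open whether the two differ at all. We prove that they do. With high probability, $\chi_P-\chi\ge n/(\log n)^{4+o(1)}$. Thus almost every graph fails to be on-line chromatic-choosable, and the gap is determined up to a power of $\log n$.

## 1. Introduction

Given a graph $G$ and a positive integer $K$, the *painting game* of Schauz [12] and Zhu [16] starts with $K$ tokens on every vertex. In each round, Lister marks a nonempty set of uncoloured vertices and takes a token from each of them. Painter then colours an independent subset of the marked set. Lister wins if a round ends with an uncoloured vertex that has no tokens, and Painter wins otherwise. The *paint number* $\chi_P(G)$ is the least $K$ for which Painter has a winning strategy.

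Lister can simulate any list assignment by going through the colours and marking the uncoloured vertices whose lists contain the current colour. Hence
$$\chi(G)\le \operatorname{ch}(G)\le\chi_P(G),$$
where $\operatorname{ch}$ is the choice number. A graph is *on-line chromatic-choosable* if $\chi_P(G)=\chi(G)$.

We compare these parameters for the random graph $G(n,1/2)$. Bollobás [3] proved that $\chi\sim n/(2\log_2 n)$ with high probability (whp), and Kahn showed that $\operatorname{ch}\sim\chi$ (see [1]). Alon, Krivelevich, and Sudakov [2] conjectured that $\operatorname{ch}\sim\chi$ for $G(n,p)$ whenever $np\to\infty$, and suggested that the two might even be equal. Their conjecture was proved by Wang and Zeng [14].

Zhu [16] raised the corresponding problem for the paint number. Frieze, Mitsche, Pérez-Giménez, and Prałat [5] proved that $\chi_P\sim\chi$ for dense random graphs. Guo and Wang [6] extended this to the whole range $np\to\infty$ and estimated the difference. For $p=1/2$ their result is that, whp,
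$$0\le\chi_P-\chi=O\left(\frac{n}{\log^2n}\right).\tag{1.1}$$
They also showed that the difference is whp zero when $1-p$ has order $1/n$. For $p=1/2$, no positive lower bound appears to have been known. We show that the upper bound in (1.1) is correct up to a power of $\log n$.

**Theorem 1.1.** *With high probability, $G=G(n,1/2)$ satisfies*
$$\chi_P(G)-\chi(G)\ge\frac{n}{\log^4n}\exp\left(-13\sqrt{\log\log n}\right).$$
*In particular, almost every graph is not on-line chromatic-choosable.*

*Remark.* Together with (1.1), this gives $\chi_P-\chi=n/(\log n)^{\Theta(1)}$. We do not determine the exponent, which lies between $2-o(1)$ and $4+o(1)$.

Lister's strategy has two stages. He first marks every uncoloured vertex, which forces Painter to follow an almost optimal colouring. When few classes remain, he switches to a fixed list assignment. The next theorem provides this assignment. Put
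$$D:=\left\lceil3\sqrt{\log_2\log n}\right\rceil,\qquad\beta:=2^{-5D},\qquad q:=\left\lfloor\frac{\beta n}{2\log_2n}\right\rfloor,\qquad\Delta:=\left\lfloor\frac{\beta n}{\log^4n}\right\rfloor.$$

**Theorem 1.2.** *With high probability, $G=G(n,1/2)$ has the following property. In every proper colouring with at most $\chi(G)+\Delta$ classes, any $q$ classes together induce a graph with choice number greater than $q+\Delta$.*

The proof is a first moment argument over all almost optimal colourings. For it to work, $\chi(G)$ must be very close to the threshold given by that same first moment. Heckel and Panagiotou [9], sharpening work of Heckel [8], proved such a statement for colourings with bounded class sizes. As they explain, their method requires independent sets of the largest permitted size to be sufficiently plentiful, and this excludes a range of $n$. To treat all $n$, we count packings of the scarce sets by their typical number instead of their expected number. Harris's inequality lets us do so without evaluating the typical number.

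Section 2 collects facts about large independent sets and defines our threshold. In Section 3 we deduce both theorems from the fact that $\chi(G)$ barely exceeds this threshold. That fact is proved in Section 4 by a second moment calculation.

## 2. Large independent sets and colouring profiles

Throughout, $G=G(n,1/2)$ has vertex set $V$, logarithms are natural, and $n$ is large. We write $(N)_v$ for the falling factorial and set
$$L:=\log n,\qquad\theta:=\tfrac12\log2,\qquad w_j:=\frac{2^{-\binom j2}}{j!},\qquad\mu_j:=(n)_jw_j.$$
Thus $\mu_j$ is the expected number of independent $j$-sets. The function $h(\lambda):=\lambda+(1-\lambda)\log(1-\lambda)$ is convex and satisfies $h(\lambda)\ge\lambda^2/2$. Stirling's formula gives
$$\log\big((N)_v/N^v\big)=-Nh(v/N)+O(\log N).\tag{2.1}$$

Let $a$ be the largest integer with $\mu_a\ge n^{9/8}$, and let $b:=a+1$. Then $a\sim L/\theta$, so $2^a=n^{2+o(1)}$, and $\mu_{j+1}/\mu_j=n^{-1+o(1)}$ whenever $j\sim a$. In particular,
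$$n^{9/8}\le\mu_a\le n^{17/8+o(1)},\qquad\mu_b<n^{9/8}.$$
By Markov's inequality, whp
$$G\text{ has at most }\sqrt n\text{ independent sets of size }a+2\text{, and none larger.}\tag{2.2}$$

An event is *increasing* if adding edges preserves it, and *decreasing* if deleting edges preserves it.

**Theorem 2.1** (Harris [7]). *In a random graph with independent edges, any two increasing events are nonnegatively correlated. An increasing event and a decreasing event are nonpositively correlated.*

The edges remain independent when we condition on specified sets being independent, so the theorem applies after such conditioning.

Let $\mathcal C$ be a family of disjoint nonempty sets of size at most $b$. For $J\subseteq V$, let $e(J)$ be the number of pairs of vertices of $J$ that lie in a common member of $\mathcal C$. Call $J$ *scattered* if it meets each member in at most $0.95a$ vertices.

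**Lemma 2.2.** *(i) Suppose $|U|\ge n^{0.99}$ and $j\le b$, and let $J$ be a uniformly random $j$-subset of $U$. Then*
$$\mathbb E\big[2^{e(J)};\ J\text{ scattered},\ e(J)\ge1\big]\le|\mathcal C|\,n^{-1.9}.$$

*(ii) Given that the members of $\mathcal C$ are independent, the expected number of independent $b$-sets $J\notin\mathcal C$ with $e(J)\ge1$ is at most $|\mathcal C|\,n^{-3/4}$.*

*Proof.* A given $r$-set lies in $J$ with probability at most $(b/|U|)^r$. Summing over the possible intersections of size at least two, we bound the expectation in (i) by $(1+\eta)^{|\mathcal C|}-1$, where
$$\eta=\sum_{2\le r\le0.95a}\left(\frac{b^22^{r/2}}{|U|}\right)^r.$$
The fraction is at most $n^{-0.99+o(1)}$ for $r<50$, and it is always at most $n^{-0.04+o(1)}$. So $\eta\le n^{-1.98+o(1)}$, which gives (i).

In (ii), the scattered sets contribute at most $\mu_b|\mathcal C|n^{-1.9}$. Any other $J$ consists of more than $0.95a$ vertices of some $C\in\mathcal C$ and $u\ge1$ vertices outside $C$. These sets contribute at most
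$$|\mathcal C|\sum_{u\ge1}\big(bn2^{-0.95a}\big)^u\le|\mathcal C|\,n^{-0.9+o(1)}.\qquad\square$$

Let $\mathcal H(G)$ be the family of independent $b$-sets of $G$. An *$m$-packing* is a family $M$ of $m$ disjoint $b$-sets, and $V(M)$ is its union. Let $N_m$ be the number of $m$-packings in $\mathcal H(G)$. With $\lambda=mb/n$, equation (2.1) gives
$$\mathbb EN_m=\frac{(n)_{mb}\,w_b^m}{m!}\le\exp\left(n\left(\frac{\theta\lambda}8-\frac{\lambda^2}2+o(1)\right)\right).\tag{2.3}$$
Call a family of $b$-sets *sparse* if

- it has at most $Ln^{9/8}$ members,
- none of its packings covers more than $n/10$ vertices, and
- every set of $v\le n/5$ vertices contains at most $7v/(4b)+\sqrt n$ members.

Subfamilies of sparse families are sparse.

**Lemma 2.3.** *With high probability, $\mathcal H(G)$ is sparse.*

*Proof.* The first condition follows from Markov's inequality. The second follows from (2.3), since $\theta/80<1/200$.

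By Lemma 2.2(ii), the expected number of pairs of members sharing at least two vertices is at most $\mu_bn^{-3/4}=o(\sqrt n)$. So whp at most $\sqrt n$ members belong to such pairs. Now let $b\le v\le n/5$ and $s=\lceil7v/(4b)\rceil$. The probability that some $v$-set contains $s$ members, no two sharing more than one vertex, is at most
$$\left(\frac{en}v\right)^v\left(\frac{e\mu_b(v/n)^b}s\right)^s\le\left(e^{1+7\theta/32+o(1)}(v/n)^{3/4-o(1)}\right)^v\le0.9^v.$$
Summing over $v$ gives the third condition. $\square$

Let $Q_m$ be the largest number in $\{1,2,4,\dots\}$ such that
$$\mathbb P\big(\mathcal H(G)\text{ is sparse and }Q_m\le N_m<2Q_m\big)\ge n^{-4}.\tag{2.4}$$
Call $m$ *feasible* if such a number exists, and put $Q_m=0$ otherwise. Note that $0$ is feasible. There are at most $n$ values of $m$, each with at most $n^2$ possible dyadic ranges for $N_m$. Hence the increasing event
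$$\mathcal E:=\{N_m\le2Q_m\text{ for all }m\}$$
holds whp.

Fix a feasible $m$ and let $n':=n-mb$. All estimates below are uniform in $m$. Sparseness and (2.3) give
$$n'\ge0.9n,\qquad\log Q_m\le(\theta^2/128+o(1))n\le n'/900.$$

Following [9, 11], we describe colourings of the other $n'$ vertices by their *profile*, which records the number of classes of each size. For $1\le\rho\le8$ and $1\le j\le a$, put
$$t:=\frac{a2^{a-1}}\rho,\qquad z_j:=xt^jw_j,\qquad k:=\sum_jz_j,$$
where $x>0$ is chosen so that $\sum_jjz_j=n'$. Also put
$$\gamma_j:=\log\frac{(n')^jw_j}{z_j}=-\log x-j\log(t/n').$$
Let $I$ be the random variable with $\mathbb P(I=i)=z_{a-i}/k$. For $0\le i\le a-2$,
$$\frac{\mathbb P(I=i+1)}{\mathbb P(I=i)}=\rho\,2^{-i}\left(1-\frac ia\right).\tag{2.5}$$
Consequently $\mathbb P(I=i)\le8^i2^{-\binom i2}$, $\mathbb P(I=0)$ is bounded away from zero, and $k\sim n'/a$.

**Lemma 2.4.** *We can choose $\rho\in[1,8]$ so that*
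$$\log Q_m+\sum_jz_j\gamma_j-n'+k=0.\tag{2.6}$$
*For this choice, $\log(1/x)\sim L^2/\theta$, and there is a number $y\ge1/8$ such that, uniformly in $i$,*
$$\gamma_{a-i}\sim L(y+i),\qquad\frac{23}8\le y+\mathbb EI\le\frac1\theta+o(1).$$

*Proof.* For every $\rho\in[1,8]$, we have $\log(t/n')\sim L$ and
$$\frac{\gamma_a}L=\frac{\log\mu_a}L-1+\frac{\log(n'/n)}\theta+o(1)\le\frac98+o(1).$$
If $\mu_a\ge n^{3/2}$, then $n'\ge0.9n$ gives $\gamma_a/L>1/8$. Otherwise $\mu_b\le n^{1/2+o(1)}$. The inequality $n^{-4}\le\mathbb EN_m\le\mu_b^m/m!$ then forces $n'\sim n$, so $\gamma_a/L\ge1/8-o(1)$. In both cases, $y:=\max(\gamma_a/L,1/8)$ satisfies $\gamma_{a-i}\sim L(y+i)$.

The left side of (2.6), divided by $n'$, is therefore
$$\frac{\log Q_m}{n'}+\theta(y+\mathbb EI)-1+o(1).$$
At $\rho=1$ this is negative, since (2.5) gives $\mathbb EI\le\rho$. At $\rho=8$ it is positive, since the limiting weights $2^{i(7-i)/2}$ give $\mathbb EI\ge7/2-o(1)$. By continuity, (2.6) has a solution. The bounds on $y+\mathbb EI$ follow from $0\le\log Q_m\le n'/900$. Finally, $\log(1/x)=\gamma_a+a\log(t/n')\sim L^2/\theta$. $\square$

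Make this choice for every feasible $m$, and define
$$\kappa_m:=m+k,\qquad\kappa:=\min_m\kappa_m.$$
In particular, $\kappa\le\kappa_0\sim n/a$. The following bound is proved in Section 4.

**Proposition 2.5.** *With high probability, $\chi(G)\le\kappa+n^{1-1/3000}$.*

## 3. Proof of Theorems 1.1 and 1.2

Call a partition $\Pi$ of $V$ *economical* if it has at most $\kappa+2\Delta$ classes, all of size at most $b$. A class is *small* if it has fewer than $a-D$ vertices. Put
$$d(\Pi):=\sum_{C\text{ small}}(a-|C|).$$
A vertex is *movable* if it has more than $0.95a$ non-neighbours in some class other than its own. In this section, sets are called scattered with respect to $\Pi$. Finally, set
$$g:=a-3D,\qquad\sigma:=6\Delta L^2.$$
Note that $\beta=L^{-o(1)}$ and $\sigma=O(q/L)$.

**Lemma 3.1.** *With high probability, every economical proper colouring $\Pi$ of $G$ has the following properties.*

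1. *We have $d(\Pi)\le2\sigma$.*
2. *At most $20\sigma$ vertices are movable.*
3. *No union of $q$ classes contains more than $q/L$ disjoint scattered independent $g$-sets.*

*Proof.* We start with a general claim. Suppose that each economical partition $\Pi$ comes with a decreasing event $\mathcal B_\Pi$ satisfying
$$\mathbb P(\mathcal B_\Pi\mid\Pi\text{ is proper})\le e^{d(\Pi)-2\sigma}.\tag{3.1}$$
We claim that whp there is no economical proper colouring $\Pi$ for which $\mathcal B_\Pi$ occurs.

Write $\Pi=M\cup\pi$, where $M$ consists of the $m$ classes of size $b$. On $\mathcal E$, only feasible $m$ occur. Condition on $M\subseteq\mathcal H(G)$ and apply Theorem 2.1. This gives
$$\mathbb P(\mathcal E,\ \Pi\text{ proper},\ \mathcal B_\Pi)\le\mathbb P(\mathcal E,\ M\subseteq\mathcal H(G))\,\mathbb P(\pi\text{ proper})\,e^{d(\Pi)-2\sigma}.\tag{3.2}$$
The first factor on the right has sum at most $2Q_m$ over all $m$-packings $M$.

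Let $\xi_j=e^{a-j}$ for $j<a-D$, and $\xi_j=1$ otherwise. We have $x<1$ and $|\pi|\le k+2\Delta$. The exponential formula for set partitions therefore gives
$$\begin{aligned}\sum_\pi\mathbb P(\pi\text{ proper})\,e^{d(\Pi)}&\le x^{-k-2\Delta}\,n'!\,[T^{n'}]\exp\Big(x\sum_{j\le a}\xi_jw_jT^j\Big)\\&\le x^{-k-2\Delta}\,n'!\,t^{-n'}\exp\Big(\sum_j\xi_jz_j\Big).\end{aligned}$$
By (2.6) and Stirling's formula, $Q_mx^{-k}n'!\,t^{-n'}e^k=n^{O(1)}$. Moreover, $x^{-2\Delta}\le e^{5.8\Delta L^2}$ and
$$\sum_j(\xi_j-1)z_j\le k\sum_{i>D}(8e)^i2^{-\binom i2}\le k2^{-D^2/3}\le k/L^3=o(\sigma).$$
So the sum of (3.2) over all economical $\Pi$ is at most $e^{-\sigma}$. Since $\mathcal E$ holds whp, the claim follows.

It remains to check (3.1) for the failure of each property. All three failures are decreasing events. For the first property, (3.1) is immediate.

For the second, the probability that a given vertex has more than $0.95a$ non-neighbours in a given other class is at most $n^{-1.4}$, by the binomial tail bound. Suppose more than $20\sigma$ vertices are movable, and choose a witnessing class $C_v$ for each of them. The witnesses for $v$ and $v'$ can involve a common vertex pair only if $v'\in C_v$ and $v\in C_{v'}$. We can therefore select $r=\lceil20\sigma/(b+1)\rceil$ witnesses that involve disjoint sets of pairs. The conditional probability of this is at most
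$$\binom{n^2}rn^{-1.4r}\le n^{-(0.4-o(1))r}\le e^{-(8\theta-o(1))\sigma}\le e^{-2\sigma}.$$

For the third, there are at most $(6/\beta)^q\le e^{4Dq}$ unions $R$ of $q$ classes, and each satisfies $n^{0.99}\le|R|\le2\beta n$. By Lemma 2.2(i), the conditional expected number of scattered independent $g$-sets in $R$ is at most
$$2\mu_g(2\beta)^g=n^{(3-10+o(1))D}\le n^{-6D}.$$
Disjoint sets involve disjoint sets of pairs. Hence the conditional probability of failure is at most $e^{4Dq}n^{-6Dq/L}=e^{-2Dq}\le e^{-2\sigma}$. $\square$

We now withhold every colour from a few vertices of every class that is not small. This is the usual way to construct bad lists for complete multipartite graphs; see, for example, [10]. Lemma 3.1 shows that the vertices left over cannot be coloured efficiently enough.

*Proof of Theorem 1.2.* Assume (2.2) and the conclusions of Proposition 2.5 and Lemma 3.1. Take a proper colouring with at most $\chi(G)+\Delta$ classes, and select $q$ of them. Split a singleton off each class of size $a+2$. The resulting colouring $\Pi$ is economical, and the selected classes contain $q$ classes of $\Pi$. Let $R$ be the union of the latter. It suffices to show that $\operatorname{ch}(G[R])>q+\Delta$.

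Take a palette of $q+\Delta+s$ colours, where
$$s:=\left\lceil\frac{20(q+\Delta)}{a-D-20}\right\rceil.$$
In each class $C\subseteq R$ that is not small, withhold every colour from exactly $20$ vertices, going cyclically around $C$. Since $s(a-D)\ge20(q+\Delta+s)$, no vertex loses more than $s$ colours. Vertices of small classes receive the whole palette. Thus every list has at least $q+\Delta$ colours.

Suppose that $G[R]$ can be coloured from these lists, and let $J_c$ be the set of vertices with colour $c$. Then
$$\sum_c(|J_c|-g)=\sum_{C\subseteq R}(|C|-g)-g(\Delta+s),\tag{3.3}$$
where $C$ runs over classes of $\Pi$. To bound the left side from above, we need only consider sets with $|J_c|>g$.

At most $q/L$ of these sets are scattered, and each contributes at most $3D+2$ by (2.2). Each remaining set meets some class $C$ in more than $0.95a$ vertices, and all its vertices outside $C$ are movable. A class $C$ arises in this way from at most one colour $c$. Put $e_C=|J_c\cap C|-g$ if it does, and $e_C=0$ otherwise.

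We may assume that $D\ge20$. If $C$ is not small, the choice of lists gives $e_C\le|C|-g-20$. If $C$ is small, then
$$e_C\le2D\le|C|-g-20+(a-|C|).$$
By Lemma 3.1, the left side of (3.3) is therefore at most
$$\sum_{C\subseteq R}(|C|-g)-20q+22\sigma+(3D+2)q/L.$$
It follows that
$$20q\le g(\Delta+s)+22\sigma+(3D+2)q/L.$$
Now $g/(a-D-20)\le1-D/a$, so $gs\le20(q+\Delta)(1-D/a)+a$. Both $\sigma$ and $a\Delta$ are $O(q/L)$, and we obtain
$$\frac{20Dq}a\le(3D+O(1))\frac qL.$$
This is impossible, because $20L/a\to20\theta>6$ and $D\to\infty$. $\square$

*Proof of Theorem 1.1.* Assume the conclusion of Theorem 1.2 and that $\chi(G)>q$. Suppose Painter has a winning strategy with $\chi(G)+\Delta$ tokens, which we may take to be deterministic. If Lister always marks all uncoloured vertices, she produces a proper colouring with between $\chi(G)$ and $\chi(G)+\Delta$ nonempty classes. Let $R$ be the union of the last $q$ classes.

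Consider the position just before the first of these $q$ classes is coloured. At least $\chi(G)-q$ rounds have been played, so each vertex of $R$ has at most $q+\Delta$ tokens. By Theorem 1.2, there are lists of size $q+\Delta$ from which $G[R]$ cannot be coloured. Lister wins from this position by simulating these lists, a contradiction.

Hence $\chi_P(G)-\chi(G)\ge\Delta+1>\beta n/L^4$. Since $15\sqrt{\log2}<13$, we have $\beta\ge\exp(-13\sqrt{\log L})$ for large $n$. $\square$

## 4. Bounds for the chromatic number

It remains to prove Proposition 2.5. As in [8, 9], we reduce the second moment to the expected numbers of partial colourings. The additional point here is that two colourings may use different packings of $b$-sets.

Fix $m$ with $\kappa_m=\kappa$, and put $Q:=Q_m$ and $\varepsilon:=1/1000$. We write $A\lesssim B$ if $A\le B\exp(n^{1-\varepsilon+o(1)})$. We will use the elementary bound
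$$\sum_{i\le s}\binom Ni\le p^{-s}e^{pN}\qquad(0<p\le1).\tag{4.1}$$

Define the profile $\mathbf k$ by $k_j:=\lfloor(1-n^{-\varepsilon})z_j\rfloor$. By (2.5), $k_j=0$ unless $j=a-O(\sqrt L)$. For an integer vector $0\le\ell\le\mathbf k$, put
$$v(\ell):=\sum_jj\ell_j,\qquad B(\ell):=\prod_j\binom{k_j}{\ell_j},\qquad X(\ell):=(n')_{v(\ell)}\prod_j\frac{w_j^{\ell_j}}{\ell_j!}.$$
Thus $X(\ell)$ is the expected number of partial colourings with profile $\ell$ in a given set of $n'$ vertices. We have
$$n^{-\varepsilon}n'\le n'-v(\mathbf k)\le2n^{1-\varepsilon}.\tag{4.2}$$
Finally, let $\omega(v):=\min\big(Q,e^{(n'-v)/3}\big)$.

**Lemma 4.1.** *For all $0\le\ell\le\mathbf k$, we have $B(\ell)^2\,\omega(v(\ell))\lesssim QX(\ell)$.*

*Proof.* Let $\lambda=v(\ell)/n'$. By (2.1),
$$\log X(\ell)=\sum_j\ell_j\gamma_j-n'h(\lambda)+\sum_j\log\frac{z_j^{\ell_j}}{\ell_j!}+O(L).\tag{4.3}$$
Put $Y=\theta(y+I)$ and $Y_j=\theta(y+a-j)$. Lemma 2.4 gives $k\gamma_j\sim n'Y_j$.

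We compare $I$ with a Poisson variable, by a standard argument (see [15]). By (2.5), the sequence $i!\,\mathbb P(I=i)$ is log-concave. So the mass function of $I$ exceeds that of $\mathrm{Po}(\mathbb EI)$ exactly on an interval. Subtracting from a convex function $\phi$ its chord over this interval, or a supporting line if the interval is a point, shows that
$$\mathbb E\phi(I)\le\mathbb E\phi(\mathrm{Po}(\mathbb EI)).\tag{4.4}$$

*Case 1: $\lambda\le0.85$.* Let $Y_*=\theta(1/8+\mathrm{Po}(11/4))$. For every $\tau$, we have $\mathbb E\min(Y,\tau)\ge\mathbb E\min(Y_*,\tau)$. To see this, first apply (4.4). Then use Jensen's inequality to replace the constant $y-1/8$ by an independent Poisson variable with that mean, and recall that $y+\mathbb EI\ge23/8$.

The numbers $\ell_j/k$ form a submeasure of the law of $Y$, with mass $\tilde\lambda=(1+o(1))\lambda$. Hence
$$\sum_j\frac{\ell_j}kY_j\ge\sup_\tau\Big(\mathbb E\min(Y_*,\tau)-\tau(1-\tilde\lambda)\Big)=\Phi(\tilde\lambda),$$
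where $\Phi(u)$ is the integral over $[0,u]$ of the quantile function of $Y_*$. The function $\Phi$ vanishes at $0$ and is piecewise linear, with breakpoints $u_i=\mathbb P(\mathrm{Po}(11/4)\le i)$. The first five have the following rounded values.

| $i$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $u_i$ | 0.06393 | 0.2397 | 0.4815 | 0.7030 | 0.8554 |
| $\Phi(u_i)$ | 0.00277 | 0.0713 | 0.2493 | 0.4893 | 0.7071 |
| $h(u_i)$ | 0.00209 | 0.0314 | 0.1409 | 0.3425 | 0.5757 |

Since $h$ is convex, $\Phi(u)\ge h(u)+u/200$ for $0\le u\le0.855$. Also $z_j^{\ell_j}\ge\ell_j!$, so (4.3) gives
$$\log X(\ell)\ge\lambda n'/250-O(L).$$
On the other hand, (4.1) with $p=n^{-\varepsilon}$ gives $B(\ell)\lesssim e^{\varepsilon\lambda n'}$. Thus $B(\ell)^2\lesssim X(\ell)$, which suffices because $\omega\le Q$.

*Case 2: $\lambda>0.85$.* Put $\delta=1-\lambda$ and $d_j=z_j-\ell_j$. Then $\sum_jjd_j=\delta n'$, and $\delta\ge n^{-\varepsilon}$ by (4.2). The tail bound for $I$ shows that $\tilde\delta:=\sum_jd_j/k\sim\delta$. Stirling's formula gives $\log(z_j^{\ell_j}/\ell_j!)\ge\ell_j-O(L)$. Combining this with (2.6) and (4.3), we find
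$$\log(QX(\ell))\ge\delta n'\big(1+\log(1/\delta)-o(1)\big)-\sum_jd_j\gamma_j.$$
By (4.4), $\mathbb Ee^{2Y}=2^y\,\mathbb E2^I\le e^{y+\mathbb EI}\le e^{1/\theta+o(1)}$. Jensen's inequality then gives
$$\sum_j\frac{d_j}kY_j\le\frac{\tilde\delta}2\left(\frac1\theta+\log\frac1{\tilde\delta}+o(1)\right).$$
Since $\delta<0.15$, we conclude that
$$\log(QX(\ell))\ge\delta n'\left(1-\frac1{2\theta}+\Big(\frac12-o(1)\Big)\log\frac1\delta\right)\ge\frac{\delta n'}2.$$
Finally, $B(\ell)=B(\mathbf k-\ell)\lesssim e^{\varepsilon\delta n'}$ by (4.1), and $\omega(v(\ell))\le e^{\delta n'/3}$. $\square$

Call an $m$-packing $M$ *admissible* if there is a sparse family $\mathcal F$ that contains fewer than $2Q$ $m$-packings and satisfies
$$M\subseteq\mathcal F\subseteq\mathcal H(G),\qquad|\mathcal H(G)\setminus\mathcal F|\le\sqrt n.$$
Given $M\subseteq\mathcal H(G)$, this is an increasing event: after adding edges, intersect $\mathcal F$ with the new family $\mathcal H(G)$.

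**Lemma 4.2.** *Every graph on $V$ has $\lesssim Q$ admissible packings. If $M$ is admissible and $0\le v\le n'$, then $\lesssim\omega(v)$ admissible packings $M'$ satisfy $|V(M')\setminus V(M)|\le n'-v$.*

*Proof.* If an admissible packing exists, then $|\mathcal H(G)|\le2Ln^{9/8}$. There are then $\lesssim1$ choices for $\mathcal F$, which proves the first assertion.

Let $d=n'-v$ and $s=|M'\setminus M|$. The $2s$ sets in the symmetric difference of $M$ and $M'$ cover at most $\min(sb+d,n/5)$ vertices. Sparseness gives $2s\le7(sb+d)/(4b)+2\sqrt n$, so $s\le7d/b+8\sqrt n$.

Apply (4.1) with $p=n^{-\varepsilon}$ to the sets removed from $M$, and with $p=n^{-1/8-\varepsilon}$ to the sets added. The number of possible $M'$ is
$$\lesssim n^{(1/8+2\varepsilon)7d/b}\le e^{d/3},$$
because $7\theta(1/8+2\varepsilon)<0.31$. $\square$

We now consider pairs $(M,\pi)$, where $M$ is an $m$-packing and $\pi$ is a family of disjoint subsets of $V\setminus V(M)$ with profile $\mathbf k$. Say that a $b$-set is *linked* to $\pi$ if it contains two vertices from one class of $\pi$. Let $Z$ count the pairs for which

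- $M$ is admissible,
- the classes of $\pi$ are independent, and
- at most $\sqrt n$ members of $\mathcal H(G)$ are linked to $\pi$.

**Lemma 4.3.** *We have $\mathbb EZ\ge\frac12n^{-4}QX(\mathbf k)$.*

*Proof.* Fix $(M,\pi)$, and obtain $G_\pi$ from $G$ by deleting all edges inside classes of $\pi$. Then $G_\pi$ has the law of $G$ conditioned on these classes being independent. Let $\mathcal A$ be the event that $\mathcal H(G)$ is sparse and $N_m<2Q$. Let $\mathcal L$ be the event that at most $\sqrt n$ members of $\mathcal H(G_\pi)$ are linked to $\pi$.

Every member of $\mathcal H(G_\pi)\setminus\mathcal H(G)$ is linked to $\pi$. So if $M\subseteq\mathcal H(G)$ and both events hold, then $(M,\pi)$ is counted in $G_\pi$, with $\mathcal F=\mathcal H(G)$.

Both events are increasing. Given $M\subseteq\mathcal H(G)$, the event $\mathcal L$ has probability at least $1/2$, by Lemma 2.2(ii) with $\mathcal C=M\cup\pi$. Theorem 2.1 therefore gives
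$$\mathbb EZ\ge\frac12X(\mathbf k)\sum_M\mathbb P(\mathcal A,\ M\subseteq\mathcal H(G))=\frac12X(\mathbf k)\,\mathbb E[N_m;\mathcal A].$$
The last expectation is at least $n^{-4}Q$ by (2.4). $\square$

**Lemma 4.4.** *We have $\mathbb EZ^2\lesssim Q^2X(\mathbf k)^2$.*

*Proof.* Suppose $(M,\pi)$ and $(M',\pi')$ are both counted. Then at most $b^2\sqrt n$ pairs lie both in a class of $\pi$ and in a member of $M'$. The same holds for $\pi'$ and $M$. We may restrict to quadruples with this property.

Condition on $M\cup M'\subseteq\mathcal H(G)$. Admissibility of $M$ and $M'$ is then increasing, while independence of the classes of $\pi$ and $\pi'$ is decreasing. By Theorem 2.1,
$$\mathbb EZ^2\lesssim X(\mathbf k)^2\ \mathbb E\sum_{M,M'\text{ admissible}}W(M,M'),\qquad W(M,M'):=\mathbb E_{\pi,\pi'}2^{e(\pi,\pi')}.\tag{4.5}$$
Here $\pi$ and $\pi'$ are independent and uniform with profile $\mathbf k$ in $V\setminus V(M)$ and $V\setminus V(M')$. The number $e(\pi,\pi')$ counts the pairs that lie in a class of each. By Lemma 4.2, it suffices to show that $\sum_{M'}W(M,M')\lesssim Q$ for each admissible $M$, where the sum is over admissible $M'$.

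Label the classes and fix $\pi$. A *cell* is an intersection of a class of $\pi$ with a class of $\pi'$ that has more than $0.95a$ vertices. Each class contains at most one cell. The *pattern* of $(\pi,\pi')$ records which classes contain cells, the resulting bijection between these classes, and the sizes of the cells.

For a cell, write $r$ for its size, and $j$ and $j'$ for the sizes of its classes in $\pi$ and $\pi'$. Let $v$ be the total size of the cells. A given pattern can occur only if $|V(M')\setminus V(M)|\le n'-v$, and its probability is at most
$$\frac1{(n')_v}\prod_{\text{cells}}\binom jr\binom{j'}rr!.$$
A class of $\pi'$ containing a cell contributes at most $\binom r2+\binom{j'-r}2$ to $e(\pi,\pi')$.

Expose these classes first, and then expose the other classes of $\pi'$ one at a time. By (4.2), each of the latter is a uniform subset of a set with at least $n^{0.99}$ vertices, and it must be scattered with respect to $\pi$. By Lemma 2.2(i), together they contribute a factor of at most $(1+n^{-0.9})^n\lesssim1$.

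Now use $j'-r\le0.05a$, and sum over $M'$ by Lemma 4.2. This gives
$$\sum_{M'}W(M,M')\lesssim\sum_{\text{patterns}}F\prod_{\text{cells}}n^{0.06(j+j'-2r)},\qquad F:=\frac{\omega(v)}{(n')_v}\prod_{\text{cells}}\frac1{w_r}.\tag{4.6}$$

Let $\ell$ and $\ell'$ be the profiles of the classes containing cells in $\pi$ and $\pi'$, and write $\ell!=\prod_j\ell_j!$. Formally enlarging one cell by one vertex multiplies $F$ by at least $e^{-1/3}2^{0.95a}/n\ge n^{0.89}$. Enlarging every cell to its class in $\pi$ turns $F$ into
$$F(\ell):=\frac{\omega(v(\ell))}{\ell!\,X(\ell)},$$
and enlarging every cell to its class in $\pi'$ turns it into $F(\ell')$. Taking the geometric mean of the two resulting bounds, each term of (4.6) is at most
$$\sqrt{F(\ell)F(\ell')}\prod_{\text{cells}}n^{-(j+j'-2r)/3}.$$
Summing over the cell sizes replaces the product by a quantity that is $\lesssim n^{-u/3}$, where $u$ is the number of cells with $j\ne j'$.

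Next fix the two sets of classes and sum over bijections. The number of bijections with $c_{jj'}$ cells of each type $(j,j')$ is
$$\frac{\ell!\,\ell'!}{\prod_{j,j'}c_{jj'}!}\le\sqrt{\ell!\,\ell'!}\ \frac{n^u}{\prod_{j\ne j'}c_{jj'}!},$$
since both $\ell!$ and $\ell'!$ are at most $n^u\prod_jc_{jj}!$. The sum of $n^{-u/3}$ over all bijections is therefore at most $\sqrt{\ell!\,\ell'!}\,\exp(a^2n^{2/3})\lesssim\sqrt{\ell!\,\ell'!}$.

There are $B(\ell)B(\ell')$ choices for the two sets of classes, and at most $n^a$ profiles $\ell$. Lemma 4.1 now gives
$$\sum_{M'}W(M,M')\lesssim\left(\sum_\ell B(\ell)\sqrt{\frac{\omega(v(\ell))}{X(\ell)}}\right)^2\lesssim Q.\qquad\square$$

We finish by combining this weak second moment bound with concentration, a device due to Frieze [4].

*Proof of Proposition 2.5.* By Lemmas 4.3 and 4.4 and the Cauchy–Schwarz inequality,
$$\mathbb P(Z>0)\ge\exp\big(-n^{1-\varepsilon+o(1)}\big).$$
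If $Z>0$, give each uncovered vertex its own colour. By (4.2), this shows that $\chi(G)\le\kappa+2n^{1-\varepsilon}$.

The inequality of Shamir and Spencer [13] states that
$$\mathbb P\big(|\chi(G)-\mathbb E\chi(G)|\ge u\big)\le2e^{-u^2/(2n)}.$$
For $u=\frac13n^{1-\varepsilon/3}$, the right side tends to zero and is smaller than $\mathbb P(Z>0)$. Hence $\mathbb E\chi(G)\le\kappa+2n^{1-\varepsilon}+u$, and whp
$$\chi(G)\le\kappa+2n^{1-\varepsilon}+2u\le\kappa+n^{1-1/3000}.\qquad\square$$

## References

1. N. Alon, Restricted colorings of graphs, in *Surveys in Combinatorics 1993*, London Math. Soc. Lecture Note Ser. 187, 1–33.
2. N. Alon, M. Krivelevich, and B. Sudakov, List coloring of random and pseudo-random graphs, *Combinatorica* 19 (1999), 453–472.
3. B. Bollobás, The chromatic number of random graphs, *Combinatorica* 8 (1988), 49–55.
4. A. Frieze, On the independence number of random graphs, *Discrete Math.* 81 (1990), 171–175.
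5. A. Frieze, D. Mitsche, X. Pérez-Giménez, and P. Prałat, On-line list colouring of random graphs, *Electron. J. Combin.* 22(2) (2015), P2.41.
6. H. Guo and Y. Wang, The paint number of random graphs, arXiv:2612.48642.
7. T. E. Harris, A lower bound for the critical probability in a certain percolation process, *Proc. Cambridge Philos. Soc.* 56 (1960), 13–20.
8. A. Heckel, The chromatic number of dense random graphs, *Random Structures Algorithms* 53 (2018), 140–182.
9. A. Heckel and K. Panagiotou, Colouring random graphs: Tame colourings, arXiv:2306.07253.
10. H. A. Kierstead, On the choosability of complete multipartite graphs with part size three, *Discrete Math.* 211 (2000), 255–259.
11. K. Panagiotou and A. Steger, A note on the chromatic number of a dense random graph, *Discrete Math.* 309 (2009), 3420–3423.
12. U. Schauz, Mr. Paint and Mrs. Correct, *Electron. J. Combin.* 16 (2009), R77.
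13. E. Shamir and J. Spencer, Sharp concentration of the chromatic number on random graphs $G_{n,p}$, *Combinatorica* 7 (1987), 121–129.
14. L. Wang and J. Zeng, The choice number of random graphs, arXiv:2610.35003.
15. W. Whitt, Uniform conditional variability ordering of probability distributions, *J. Appl. Probab.* 22 (1985), 619–633.
16. X. Zhu, On-line list colouring of graphs, *Electron. J. Combin.* 16 (2009), R127.
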